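# Weighted Matching in the Online Preemptive Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *maximum weight matching* (MWM) problem in the *online preemptive model*. Edges arrive one at a time, and the algorithm must hold a matching at all times. It may drop a held edge, but it can never recover an edge that it has dropped or rejected. The best known competitive ratio for randomized algorithms is $5.356$, dating from 2013. The best known lower bound is $2$, which already holds for unweighted graphs.

We improve both bounds. We design a $4.716$-competitive algorithm that runs a constant number of matchings against one shared vector of monotone dual variables. Its only random choice is which matching to output. For fractional matchings, the same design is $2.679$-competitive.

We also prove that no randomized algorithm, integral or fractional, is $2.188$-competitive. Hence edge weights make the preemptive problem strictly harder, and the $(2+\varepsilon)$ guarantee of the best streaming algorithm cannot be attained with preemption alone. The exact ratio remains open.

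## 1 Introduction

Many allocation tasks require a valid decision at every moment, while allowing an earlier decision to be cancelled when a better offer appears. For matchings, this is captured by the *online preemptive model*. When an edge arrives, the algorithm either rejects it or accepts it and discards the conflicting edges.

The first streaming algorithms for MWM were of this form. They achieve the ratios $6$ [9] and $3+2\sqrt2\approx5.828$ [18], and the latter is optimal for deterministic preemptive algorithms [4]. Epstein, Levin, Segev, and Weimann [8] used randomization to obtain $5.356$, and they left the best randomized ratio open. To our knowledge, their bound has not been improved for general graphs.

The neighboring problems have since been resolved. Paz and Schwartzman [19] gave a $(2+\varepsilon)$-approximate semi-streaming algorithm, which selects its matching from a stack of stored edges after the stream ends. Assadi, Jiang, and Xiang [2, 3] proved that $2$ is optimal in the semi-streaming model, and their construction also applies to preemptive algorithms. Thus the ratio is $2$ for weighted streaming and for unweighted preemptive matching.

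Two questions remain. Is the ratio also $2$ for weighted preemptive matching? At the other end, is $5.356$ the best possible? We answer both in the negative.

Our algorithms resemble the poly-streaming algorithm of Ullah, Ferdous, and Pothen [21]. There, $k$ processors keep separate stacks, but they filter edges using one shared vector of increasing dual variables. Local data is allowed to become stale, provided that it errs in a safe direction. We work with a single stream and keep $k$ matchings rather than $k$ stacks. In [21], the input determines which stack may receive an edge. In our setting the algorithm chooses, and this choice is the source of the improvement.

Let $n$ denote the number of vertices, and define
$$\rho^*:=\min_{z>0}\frac{1+2z}{1-e^{-z}}\approx4.7154 .$$

**Theorem 1.1.** *For any constant $\varepsilon>0$, there is a randomized online preemptive algorithm for MWM in general graphs with competitive ratio $\rho^*+\varepsilon$. Its only random choice is a uniform index in $[k]$, where $k=O(1/\varepsilon)$. It uses $O(kn)$ words of space and $O(k^2\log k)$ time per edge.*

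Already with $k=7$, the algorithm has ratio $16/3$, which is below the previous bound. If the algorithm may hold edges fractionally, the same analysis gives a much smaller ratio.

**Theorem 1.2.** *There is a deterministic fractional preemptive algorithm for MWM in general graphs with competitive ratio $2.679$.*

Our last result separates the weighted preemptive problem from both of its neighbors.

**Theorem 1.3.** *No randomized preemptive algorithm for MWM, integral or fractional, has competitive ratio $2.188$. This holds even with unlimited time and space.*

These results narrow the range for the optimal randomized ratio from $[2,\,5.356]$ to $[2.188,\,4.716]$. They do not determine it. By Theorem 1.2, any lower bound above $2.679$ must exploit integrality.

**Organization.** Section 2 defines the model. Section 3 describes and analyzes the algorithm of Theorem 1.1, and Section 4 adapts it to fractional matchings. Section 5 proves Theorem 1.3, and Section 6 lists the questions that remain. Appendix A reviews earlier work and the ideas we borrow from it. Appendix B contains a deferred proof.

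## 2 The Online Preemptive Model

**Edge Arrivals.** The edges of a graph $G=(V,E)$ arrive in an arbitrary order, and each edge $e$ has a weight $w_e>0$. The algorithm maintains a matching. When $e$ arrives, the algorithm may remove any edges from the matching and may add $e$. No edge can be added after its own arrival.

**Solution Quality.** Let $\mathcal M^*$ be an MWM of $G$. A randomized algorithm is *$\rho$-competitive* if, on every input, its final matching $\mathcal M$ satisfies $w(\mathcal M^*)\le\rho\cdot\mathbb E[w(\mathcal M)]$. The input is fixed before the algorithm makes its random choices.

**Fractional Algorithms.** A fractional algorithm maintains values $x_e\ge0$ whose sum at each vertex is at most $1$. It sets $x_e$ when $e$ arrives and may only decrease it afterward. Its value is $\sum_e w_ex_e$. For an edge set $A$, we write $x(A):=\sum_{e\in A}x_e$.

**Proposition 2.1.** *If a randomized algorithm, integral or fractional, is $\rho$-competitive, then some deterministic fractional algorithm is $\rho$-competitive.*

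*Proof.* After each arrival, hold the expectation of the randomized solution on the input seen so far. This vector is feasible, it never increases on earlier edges, and its value is the expected value of the randomized solution. ∎

## 3 Algorithms for Integral Matchings

This section proves Theorem 1.1.

### 3.1 Preliminaries

We use the dual of the linear programming relaxation of MWM:
$$\text{minimize }\sum_{v\in V}y_v\quad\text{subject to}\quad y_u+y_v\ge w_e\ \text{ for all } e=\{u,v\}\in E,\qquad y\ge0 .$$
Every feasible $y$ satisfies $w(\mathcal M^*)\le\sum_v y_v$. We say that $y$ *covers* $e$ if the constraint of $e$ holds.

The algorithm has two integer parameters $a,b\ge1$. Define
$$k:=2a+b,\qquad \rho:=\frac{k/b}{1-(1+1/b)^{-a}},\qquad \varphi_r:=\frac\rho2\Big(1+\frac1b\Big)^{\min\{r,a\}-a}\quad(r\ge0).\tag{1}$$
For $0\le r\le k$, let $\Phi_r:=\frac1k\sum_{i=0}^{r-1}\varphi_i$. In particular, $\Phi_0=0$.

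### 3.2 The Algorithm

The algorithm deterministically maintains matchings $\mathcal M^1,\dots,\mathcal M^k$. It draws one index uniformly from $[k]$ at the start, and it holds the matching with that index as its solution. Its expected weight is therefore
$$W:=\frac1k\sum_{\ell\in[k]}w(\mathcal M^\ell).$$

For each vertex $v$ and each $\ell\in[k]$, we store a *record* $p_v^\ell$, initially $0$. It is the weight of the last edge at $v$ that was inserted into $\mathcal M^\ell$. We do not reset the record when that edge is preempted at its other endpoint. A record can thus be stale, but it is always an upper bound on the weight lost at $v$ by an insertion into $\mathcal M^\ell$.

The $k$ matchings share one dual variable per vertex. For $\theta\ge0$, let $r_v(\theta):=|\{\ell:p_v^\ell>\theta\}|$, and define
$$y_v:=\int_0^\infty\Phi_{r_v(\theta)}\,d\theta .$$
Equivalently, $y_v$ is a weighted sum of the records of $v$, in which the $i$th largest record has coefficient $\varphi_{i-1}/k$.

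Suppose an edge of weight $w$ arrives at $v$. The *cost* of index $\ell$ at $v$ is
$$\kappa_v^\ell:=\rho\,p_v^\ell+\int_{\min\{p_v^\ell,\,w\}}^{w}\varphi_{r_v(\theta)}\,d\theta .$$
The first term charges for the weight that may be preempted. The second term is $k$ times the increase in $y_v$ that results from raising $p_v^\ell$ to $w$.

> **Process-Edge$(e=\{u,v\})$**
>
> 1. while $y_u+y_v<w_e$ do
>    - (a) choose $\ell\in[k]$ minimizing $\kappa_u^\ell+\kappa_v^\ell$, with $w=w_e$
>    - (b) remove the edges of $\mathcal M^\ell$ incident on $u$ or $v$, and add $e$ to $\mathcal M^\ell$
>    - (c) set $p_u^\ell$ and $p_v^\ell$ to $w_e$, and update $y_u$ and $y_v$

*Figure 1: The subroutine executed on each arriving edge.*

The difficulty is that an index that is cheap at $u$ may be expensive at $v$. We do not try to control this correlation. We use only the following fact: after excluding $s$ indices at $u$ and $k-1-s$ indices at $v$, some index remains. The coefficients in (1) are chosen so that this suffices for a random $s$.

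### 3.3 Analyses

We first bound the cost at a single vertex. We state the bound for general parameters, because Section 4 uses it again.

**Definition 3.1 (Admissible parameters).** Let $s$ be a random variable with values in $\{0,\dots,k-1\}$, and let $g_r:=\Pr[s<r]$. Positive numbers $\rho,\beta,\mu,\varphi_0,\dots,\varphi_k$ are *admissible for $s$* if the following hold for all $0\le r\le k$.

- **(A1)** $2\beta+\mu=\rho$ and $\varphi_r\le\rho$.
- **(A2)** $(1-g_r)\varphi_r+g_r\rho\le\beta+\mu\Phi_r$.
- **(A3)** If $\Phi_r<1$, then $g_r\rho\le\mu\Phi_r$.

Order the indices at $v$ by decreasing record, breaking ties arbitrarily. Let $K_v(s)$ be the largest cost at $v$ of an index that is not among the first $s$.

**Lemma 3.2.** *If the parameters are admissible for $s$ and $y_v<w$, then $\mathbb E[K_v(s)]\le\beta w+\mu y_v$.*

*Proof.* Fix $s$ and an index that is not among the first $s$, and let $p$ be its record. The cost of this index is the integral over $\theta\ge0$ of the function that equals $\rho$ for $\theta<p$, equals $\varphi_{r_v(\theta)}$ for $p\le\theta<w$, and is zero elsewhere.

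If $r_v(\theta)\le s$, then every record larger than $\theta$ is among the first $s$, so $p\le\theta$. Write $r=r_v(\theta)$. Since $\varphi_r\le\rho$, we obtain
$$K_v(s)\le\int_0^w\big(\mathbf 1[r\le s]\,\varphi_r+\mathbf 1[r>s]\,\rho\big)\,d\theta+\int_w^\infty\mathbf 1[r>s]\,\rho\,d\theta .$$

Now take expectations over $s$. By (A2), the first integrand becomes at most $\beta+\mu\Phi_r$.

The second integrand becomes $g_r\rho$. The function $\theta\mapsto\Phi_{r_v(\theta)}$ is non-increasing, so every $\theta\ge w$ satisfies $w\,\Phi_{r_v(\theta)}\le y_v<w$. Hence (A3) applies, and the second integrand is at most $\mu\Phi_r$.

The two integrals sum to at most $\beta w+\mu y_v$. ∎

**Lemma 3.3.** *Let $s$ be uniform on $\{a,\dots,a+b-1\}$. The parameters in (1), together with $\beta:=\varphi_0$ and $\mu:=k/b$, are admissible for $s$.*

*Proof.* We have $\varphi_r\le\rho/2$. By the definition of $\rho$, we also have $2\beta+\mu=\rho(1+1/b)^{-a}+k/b=\rho$. This proves (A1).

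Next, $\beta+\mu\Phi_r=\varphi_0+\frac1b\sum_{i<r}\varphi_i$. Summing the series gives
$$\beta+\mu\Phi_r=\begin{cases}\varphi_r&\text{if } r\le a,\\[2pt] \dfrac\rho2\Big(1+\dfrac{r-a}{b}\Big)&\text{if } r\ge a.\end{cases}$$
We verify (A2) and (A3) in three ranges.

*Case $r\le a$.* Here $g_r=0$. So (A2) holds with equality, and (A3) is trivial.

*Case $a<r<a+b$.* Here $g_r=(r-a)/b$ and $\varphi_r=\rho/2$. Both sides of (A2) equal $\frac\rho2(1+g_r)$.

If $\Phi_r<1$, then $\frac\rho2(1+g_r)<\beta+\mu=\rho-\beta$, which gives $\beta<\frac\rho2(1-g_r)$. Therefore
$$\mu\Phi_r=\frac\rho2(1+g_r)-\beta>g_r\rho ,$$
which is (A3).

*Case $r\ge a+b$.* Here $g_r=1$ and $\beta+\mu\Phi_r\ge\rho$, which is (A2). Moreover, $\mu\Phi_r\ge\rho-\beta>\mu$, so (A3) is vacuous. ∎

**Lemma 3.4.** *If $y_u+y_v<w_e$, then some $\ell\in[k]$ satisfies $\kappa_u^\ell+\kappa_v^\ell<\rho\,w_e$.*

*Proof.* Let $s$ be as in Lemma 3.3, and let $s':=k-1-s$. Since $k=2a+b$, the variable $s'$ has the same distribution as $s$.

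For every outcome, some index is neither among the first $s$ at $u$ nor among the first $s'$ at $v$. Hence, by Lemma 3.2 and (A1),
$$\min_{\ell}\big(\kappa_u^\ell+\kappa_v^\ell\big)\le\mathbb E[K_u(s)]+\mathbb E[K_v(s')]\le2\beta w_e+\mu(y_u+y_v)<\rho\,w_e .$$
∎

**Lemma 3.5.** *Process-Edge ends after at most $k$ iterations, and no dual variable ever decreases. At all times, $\sum_v y_v\le\rho\,W$.*

*Proof.* Consider one iteration. Let $\ell$ be the chosen index, and let $P:=p_u^\ell+p_v^\ell$ before the update. By Lemma 3.4,
$$\rho P\le\kappa_u^\ell+\kappa_v^\ell<\rho\,w_e ,$$
so $P<w_e$. Thus both records increase, and so do $y_u$ and $y_v$. No other dual variable changes.

After the update both records equal $w_e$, so $\ell$ cannot be chosen again for $e$. This bounds the number of iterations by $k$.

The edges removed in Step 1(b) have total weight at most $P$. Hence $W$ increases by at least $(w_e-P)/k$. The sum of the dual variables increases by
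$$\frac1k\big(\kappa_u^\ell+\kappa_v^\ell-\rho P\big)<\rho\cdot\frac{w_e-P}{k}.$$
Both $W$ and $\sum_v y_v$ start at zero, so the last claim follows by induction. ∎

*Proof of Theorem 1.1.* Each $\mathcal M^\ell$ gains an edge only when that edge arrives, so the algorithm is preemptive. When Process-Edge returns, $y$ covers $e$. By monotonicity, $y$ covers $e$ from then on. Thus $y$ is feasible, and Lemma 3.5 gives
$$w(\mathcal M^*)\le\sum_v y_v\le\rho\,W .$$

Let $z^*\approx0.8577$ be the minimizer in the definition of $\rho^*$, and take $a=\lceil z^*b\rceil$. Then (1) gives $\rho=\rho^*+O(1/b)$, so $b=O(1/\varepsilon)$ suffices.

The records and matchings occupy $O(kn)$ words. In each iteration, all costs can be computed in $O(k\log k)$ time by sorting the records and taking prefix sums. ∎

For $a=2$ and $b=3$, equation (1) gives $k=7$ and $\rho=16/3$.

## 4 Algorithms for Fractional Matchings

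In Section 3, the two endpoints had to agree on an index. A fractional algorithm has no such constraint, so each endpoint can use its smallest record.

We divide the capacity of every vertex into $k$ *cells*, each with its own record. A *piece* of an edge $e$ occupies one cell at each endpoint and contributes $1/k$ to $x_e$. The dual variables and costs are defined from the records as before.

> **Process-Edge-F$(e=\{u,v\})$**
>
> 1. while $y_u+y_v<w_e$ do
>    - (a) choose a cell with the smallest record at $u$, and likewise at $v$
>    - (b) delete any pieces occupying these two cells, and place a piece of $e$ in them
>    - (c) set the records of these two cells to $w_e$, and update $y_u$ and $y_v$

*Figure 2: The fractional variant of Process-Edge.*

A deleted piece also vacates its cell at the other endpoint. The record of that cell is left stale.

For $\mu>0$ such that $Q:=(1+\mu/k)^k>2$, we now use the parameters
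$$\beta:=\frac{\mu}{Q-2},\qquad\rho:=\beta Q,\qquad\varphi_r:=\beta\Big(1+\frac\mu k\Big)^r .\tag{2}$$

**Lemma 4.1.** *The parameters in (2) are admissible for the constant $s=k-1$.*

*Proof.* Condition (A1) is immediate. Summing the series gives $\beta+\mu\Phi_r=\varphi_r$ for all $r\le k$.

For $r<k$ we have $g_r=0$, so (A2) and (A3) hold. For $r=k$ we have $g_k=1$ and $\varphi_k=\rho$, so (A2) holds. Also $\mu\Phi_k=\rho-\beta>\mu$, so (A3) is vacuous. ∎

*Proof of Theorem 1.2.* The cell chosen at $u$ has cost $K_u(k-1)$, and the cell chosen at $v$ has cost $K_v(k-1)$. By Lemmas 3.2 and 4.1, these costs sum to at most $2\beta w_e+\mu(y_u+y_v)<\rho\,w_e$.

The proof of Lemma 3.5 now applies with $W=\sum_e w_ex_e$ and with $P$ equal to the sum of the two chosen records. In particular, every iteration raises a record of $u$ from below $w_e$ to $w_e$, so there are at most $k$ iterations per edge. The final dual solution is feasible, so the algorithm is $\rho$-competitive.

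As $k$ grows, $\rho$ tends to $\mu e^\mu/(e^\mu-2)$. For $\mu=1.678$, this limit is less than $2.6784$. ∎

## 5 A Lower Bound

This section proves Theorem 1.3. By Proposition 2.1, it suffices to consider deterministic fractional algorithms. We give a random input on which every such algorithm has small expected value.

### 5.1 Preliminaries

For a graph $H$ and a vertex set $C$, let $H-C$ denote the set of edges of $H$ that have no endpoint in $C$. The following lemma is the unweighted lower bound of Assadi, Jiang, and Xiang [2, 3], restated to make the set $C$ explicit. Because we need this form, Appendix B gives a complete proof based on their ideas.

**Lemma 5.1.** *For every $\eta>0$, there are an integer $B$ and a random pair $(H,C)$, where $H$ is an edge sequence on a fixed finite vertex set and $C$ is a set of $B$ of these vertices, with the following properties.*

1. *The set $H-C$ always contains a matching with at least $(1-\eta)B$ edges.*
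2. *Suppose a deterministic fractional algorithm reads any fixed input and then reads $H$, with one fixed weight on all edges of $H$. Its solution $x$ at the end of $H$ satisfies $\mathbb E[x(H-C)]\le\eta B$.*

Attaching a pendant edge to each vertex of $C$ gives the lower bound $2$. We instead join $C$ to long-lived vertices, called *hubs*, by heavier edges.

To accept a hub edge, the algorithm must give up capacity in $C$ that could hold edges of $H$. It makes this sacrifice before it learns how long the hub will keep receiving better offers. If it later drops the hub edge, the edges of $H$ cannot be recovered.

### 5.2 The Input

Fix $\lambda\in(0,1)$, $\eta>0$, and an integer $J$. For $j\in[J]$, define
$$c_j:=\frac1j\sum_{i=1}^{j}\Big(\frac1j-\frac\lambda i\Big)^{+},$$
where $t^+:=\max\{t,0\}$. Note that $c_j>0$.

There are $JB$ hubs, partitioned uniformly at random into blocks $D_1,\dots,D_J$ of size $B$. The input consists of $J$ stages, numbered in decreasing order.

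> **Hard-Input$(\lambda,\eta,J)$**
>
> 1. for $j=J$ down to $1$ do
>    - (a) draw an independent copy $(H_j,C_j)$ from Lemma 5.1 on new vertices
>    - (b) present $H_j$, with weight $c_j$ on every edge
>    - (c) present the set $F_j$ of all edges between $C_j$ and $D_1\cup\dots\cup D_j$, in lexicographic order, with weight $1/j$ on every edge

*Figure 3: The input distribution for Theorem 1.3.*

### 5.3 Analyses

**Lemma 5.2.** *Every outcome of Hard-Input has a matching of weight at least $B\sum_{j=1}^J\big(\frac1j+(1-\eta)c_j\big)$.*

*Proof.* For each $j$, match $C_j$ perfectly to $D_j$, and add the matching in $H_j-C_j$ given by Lemma 5.1. All these edges are vertex-disjoint. ∎

**Lemma 5.3.** *Every deterministic fractional algorithm has expected value at most $B\sum_{j=1}^J\big(\frac\lambda j+(1+\eta)c_j\big)$ on Hard-Input.*

*Proof.* Let $x^j$ be the solution at the end of stage $j$. Then $x^1$ is the final solution. We bound the two kinds of edges separately.

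*Edges of $H_j$.* Every edge of $F_j$ has an endpoint in $C_j$, and so does every edge of $H_j$ outside $H_j-C_j$. The total capacity of $C_j$ is $B$, so
$$x^j(H_j)+x^j(F_j)\le B+x^j(H_j-C_j).$$
Values never increase after arrival. Hence Lemma 5.1 gives
$$\mathbb E\big[c_j\,x^1(H_j)\big]\le(1+\eta)Bc_j-c_j\,\mathbb E\big[x^j(F_j)\big].\tag{3}$$

*Hub edges.* Let $e\in F_j$, and let $i=i(e)\le j$ be the index of the block containing its hub. Since $x^1_e\le x^i_e\le x^j_e$, we have
$$\frac1j\,x^1_e\le\frac\lambda i\,x^i_e+\Big(\frac1j-\frac\lambda i\Big)^{+}x^j_e .\tag{4}$$

For a hub in $D_i$, the values $x^i_e$ of its edges sum to at most $1$. So the first terms on the right of (4), summed over all hub edges, are at most $B\sum_{i=1}^J\lambda/i$.

For the second terms, condition on the input up to the end of stage $j$. This fixes $x^j$ and the set $D_1\cup\dots\cup D_j$, but it reveals nothing about how this set is partitioned. Thus $i(e)$ is uniform on $[j]$ for every $e\in F_j$, and the second term of (4) has conditional expectation $c_jx^j_e$. Therefore
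$$\mathbb E\Big[\sum_{j=1}^J\frac1j\,x^1(F_j)\Big]\le B\sum_{j=1}^J\frac\lambda j+\sum_{j=1}^Jc_j\,\mathbb E\big[x^j(F_j)\big].\tag{5}$$

Add (5) to the sum of (3) over all $j$. The terms involving $x^j(F_j)$ cancel, which proves the claim. ∎

*Proof of Theorem 1.3.* The quantity $jc_j$ is a Riemann sum. As $j\to\infty$,
$$jc_j=\frac1j\sum_{i=1}^j\Big(1-\frac{\lambda}{i/j}\Big)^{+}\longrightarrow\int_\lambda^1\Big(1-\frac\lambda z\Big)dz=1-\lambda+\lambda\ln\lambda=:\gamma .$$
Since the harmonic series diverges, $\sum_{j\le J}c_j\big/\sum_{j\le J}\frac1j$ tends to $\gamma$ as $J\to\infty$.

Apply Lemmas 5.2 and 5.3, let $J\to\infty$, and then let $\eta\to0$. It follows that every competitive ratio is at least
$$\frac{1+\gamma}{\lambda+\gamma}.$$
For $\lambda=0.16$ we have $\gamma\approx0.54679$, and this ratio exceeds $2.1884$. ∎

## 6 Conclusion

Sharing one monotone dual solution among several local structures was used in [21] to process many streams at once. We have shown that a similar design improves solution quality on a single stream when the algorithm must always hold a matching. Our lower bound shows that this requirement has a real price: no preemptive algorithm matches the streaming guarantee for weighted graphs.

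Two gaps remain. The optimal fractional ratio lies between $2.188$ and $2.679$. Our analysis may charge for a preempted edge at both of its endpoints, and avoiding this could lower the upper bound. The optimal randomized ratio lies between $2.188$ and $4.716$. Here Lemma 3.4 allows the worst possible correlation between the two endpoints, so an algorithm that controls this correlation may come closer to the fractional bound.

## A Related Algorithms and Lower Bounds

**Preemptive Algorithms.** The algorithms of [9, 18] accept an edge when it outweighs its conflicting edges by a fixed factor. Epstein et al. [8] first round the weights to randomly shifted powers of a constant. Chiplunkar, Tirodkar, and Vishwanathan [6] studied restricted classes of randomized algorithms, including those with few random bits. Better ratios are known for growing trees [20]. Maintaining several matchings and returning a random one has been used for unweighted graphs and for trees [5, 6, 20].

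**Streaming Algorithms.** The test that discards an edge covered by monotone dual variables comes from the local-ratio algorithm of [19] and its primal-dual analysis [11]. Ullah et al. [21] showed that one such dual solution can serve many stacks and can tolerate stale local copies. For monotone submodular objectives, Levin and Wajc [17] obtained the ratio $5.828$, and Hajiaghayi, Monemizadeh, and Yang [13] improved it to $4.525$. These results are stated in the semi-streaming model, where an algorithm may store conflicting edges and choose among them at the end.

**Dual Variables from Sorted Weights.** A dual variable that weights the held edges exponentially by rank was introduced by Feldman et al. [10] for vertex arrivals with free disposal. The form as an integral over weight levels appears in [7]. In those problems, preempting an edge affects only one capacity constraint. The constant in Theorem 1.2 coincides with the optimal randomized ratio of Ashwinkumar and Kleinberg [1] for the buyback problem in which the cancellation fee equals the value of the item.

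**Lower Bounds.** Before [2, 3], the bounds $1+\ln2$ [8] and $1+1/\sqrt2$ [14] were known for randomized preemptive algorithms. All of these hold without weights. The hubs in Section 5 retire in random order, as in the triangular instance of [16], and their increasing offers resemble hard inputs for the buyback problem [1]. The new step is to make the edges lost in Lemma 5.1 act as the cancellation fee.

## B Deferred Proof of Lemma 5.1

The proof follows the random-walk blueprints of [2, 3]. It hides one class of edges among many, as in [12, 15]. The instance may have any finite size, which allows a direct construction.

**Parameters.** Let $m$ be a multiple of $3$. A *walk* is a simple random walk on $\{0,\dots,m\}$ that starts at $m/3$ and stops upon reaching $0$ or $m$. Choose integers $T_1<T_0$ and $q$, and let $T:=T_0+T_1$. Let $\delta$ be the probability that a walk takes more than $T_1$ steps.

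**Vertices.** A *node* is a nonempty sequence over $[q]$ of length at most $T$. A *table* is a function from nodes to $\{-1,+1\}$. Let $N$ be the number of tables.

A vertex is a triple $(\sigma,s,f)$, consisting of a side $\sigma\in\{-1,+1\}$, a start time $s\in[T_0]$, and a table $f$. There are $2T_0N$ vertices.

The only randomness is a uniform sequence $(i_1,\dots,i_T)\in[q]^T$. The vertex $(\sigma,s,f)$ has *position* $m/3$ just before step $s$. In each step $t\ge s$, it moves by $\sigma f(i_1,\dots,i_t)$, unless it is at $0$ or $m$. It is *active* at step $t$ if $s\le t$ and its position just before that step is neither $0$ nor $m$.

Let $C$ be the set of vertices whose position after step $T$ is not $0$.

**Edges.** At step $t$, two active vertices on opposite sides *qualify with color* $i\in[q]$ if both of the following hold.

- Their positions just before step $t$ sum to $m$.
- For every $i'\ne i$, their tables agree on all nodes that begin with $(i_1,\dots,i_{t-1},i')$.

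Each qualifying pair that has not appeared earlier is appended to $H$, in a fixed order, and is labeled with its smallest color. The edges of step $t$ and their labels depend only on $i_1,\dots,i_{t-1}$.

**The Size of $C$.** Fix any sequence $(i_1,\dots,i_T)$. A uniformly random table gives independent uniform steps along this sequence. Hence $B:=|C|$ does not depend on the sequence. A walk ends at $0$ with probability $2/3$, and every vertex has at least $T_1$ steps available. Therefore
$$\tfrac23T_0N\le B\le2\big(\tfrac13+\delta\big)T_0N .\tag{6}$$

**Proof of Property 2.** Consider an edge appended at step $t$ whose label differs from $i_t$. The tables of its endpoints agree on $(i_1,\dots,i_{t'})$ for every $t'\ge t$. The endpoints therefore move in opposite directions, and their positions keep summing to $m$. They cannot both end at $0$, so the edge has an endpoint in $C$.

Thus every edge of $H-C$ appended at step $t$ has label $i_t$. The algorithm's solution at the end of step $t$ has total mass at most $T_0N$ on the edges of that step, and it is independent of $i_t$. So the expected mass on those with label $i_t$ is at most $T_0N/q$.

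This mass cannot increase later. Summing over the steps and using (6), we get
$$\mathbb E[x(H-C)]\le\frac{T\,T_0N}{q}\le\frac{3T}{2q}\,B .\tag{7}$$

**Proof of Property 1.** We first pair up walks, and then we pair up vertices.

Call a walk *dead* if it ends at $0$, and call its maximum position its *height*. Let $d(h)$ be the probability that a walk is dead and has height at least $h$. Then $d(h)=2/3$ for $h\le m/3$. For $m/3\le h\le m$, the gambler's ruin formula gives
$$d(h)=\frac{m/3}{h}\cdot\frac{m-h}{m}=\frac{m-h}{3h}.$$

Form a bipartite graph with the heights $m/3,\dots,m-1$ on each side. Give each height a capacity equal to the probability of a dead walk with that height. Join $h$ and $h'$ if $h+h'\ge m$.

We claim that every vertex cover of this graph has capacity at least $2/3-3/m$. If the cover contains a whole side, its capacity is at least $2/3$. Otherwise, let $h-1$ be the largest height on the first side that it omits. The cover then has capacity at least $d(h)+d(m-h+1)$.

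If $m-h+1\le m/3$, this sum is at least $2/3$. If not, then both $h$ and $m-h$ are at least $m/3$. On this range $d$ decreases by at most $3/m$ per unit, so
$$d(h)+d(m-h+1)\ge\frac13\Big(\frac{m-h}{h}+\frac{h}{m-h}\Big)-\frac3m\ge\frac23-\frac3m .$$

By the max-flow min-cut theorem, the graph has a fractional matching of value at least $2/3-3/m$ that respects the capacities. Spread it over the dead walks in proportion to their probabilities, and discard the walks with more than $T_1$ steps. We obtain numbers $z(\omega,\omega')\ge0$, indexed by pairs of dead walks with at most $T_1$ steps, with these properties.

- They are nonzero only for pairs whose heights sum to at least $m$.
- Every row sum and every column sum is at most the probability of the corresponding walk.
- Their total is at least $2/3-3/m-2\delta$.

A dead walk visits every position between its height and $0$. So for each pair with $z(\omega,\omega')>0$, we can fix numbers of steps $\tau,\tau'<T_1$ after which $\omega$ and $\omega'$ are at positions in $\{1,\dots,m-1\}$ that sum to $m$.

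Now fix $(i_1,\dots,i_T)$. Divide the vertices into $N/2^T$ classes according to the values of their tables on the nodes that are not prefixes of this sequence. Within a class, two active vertices on opposite sides whose positions sum to $m$ just before step $t$ qualify with color $i_t$. They are therefore adjacent in $H$.

Fix a class. For a side, a start time, and a dead walk $\omega$ with at most $T_1$ steps, exactly $2^T\Pr[\omega]$ vertices of the class have that side and start time and follow $\omega$. None of them lies in $C$.

For each pair $(\omega,\omega')$ with $z(\omega,\omega')>0$ and each $t$ with $T_1\le t\le T_0$, take two such groups:

- the vertices of side $+1$ that start at time $t-\tau$ and follow $\omega$;
- the vertices of side $-1$ that start at time $t-\tau'$ and follow $\omega'$.

These groups are completely joined in $H$. Spread mass $2^Tz(\omega,\omega')$ uniformly over the edges between them.

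A given group is used for at most one value of $t$ per partner walk. By the bounds on the row and column sums, every vertex receives mass at most $1$. Summing over all classes, we obtain a fractional matching in $H-C$ of value at least
$$(T_0-T_1)\,N\Big(\frac23-\frac3m-2\delta\Big).\tag{8}$$
Since $H$ is bipartite, $H-C$ contains an integral matching at least this large.

Finally, choose $m$ large, then $T_1$ large enough to make $\delta$ small, and then $T_0$ much larger than $T_1$. By (6), the bound (8) is then at least $(1-\eta)B$. Choosing $q\ge3T/(2\eta)$ makes (7) at most $\eta B$. ∎
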